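\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SU}{\mathcal{SU}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{On the dimension of the set of stable bundles containing a Raynaud bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schneider's formula for the codimension of the set of
stable bundles of rank $kn^g$ and slope $g-1$ which contain a Raynaud bundle.
It rests on a single example, the direct image of a line bundle. We also show
that the set is irreducible, except when $g=n=2$ and $k\geq2$, where it is empty.
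\end{abstract}

\section{Introduction}

Throughout, $C$ is a smooth connected complex projective curve of genus
$g\geq2$, embedded in its Jacobian $\J$ by an Abel--Jacobi map, and
$\Theta\subset\J$ is a theta divisor. For $n\geq2$, the Fourier--Mukai transform
of $\OO_\J(-n\Theta)$ is a vector bundle $F_n$ on $\J$. Its restriction $E_n$ to
$C$ was introduced by Raynaud \cite{R}. It has rank $n^g$ and slope $g/n$, and
$H^0(C,E_n\otimes L)\neq0$ for every $L\in\Pic^0(C)$. Following Schneider
\cite{S}, we call the $E_n\otimes L$ the bundles \emph{of type $E_n$}.

Write $\U_C(r,\mu)$ for the moduli space of semistable bundles of rank $r$ and
slope $\mu$, of dimension $r^2(g-1)+1$, and $\SU_C(r)$ for that of semistable
bundles of rank $r$ with trivial determinant. The base points of the determinant
bundle on $\SU_C(r)$ are the bundles all of whose twists by $\Pic^{g-1}(C)$ have
a nonzero section \cite{BNR}. So a point of $\U_C(r,g-1)$ with a subsheaf of type
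$E_n$ becomes a base point after a twist. The main result of \cite{S} counts the
stable bundles of this kind. We prove it in the following form.

\begin{prop}\label{P}
Let $n\geq2$ and $k\geq1$, with $k=1$ if $g=n=2$. The set
$W\subset\U_C(kn^g,g-1)$ of stable bundles having a subsheaf of type $E_n$ is
nonempty and irreducible, of codimension
\[
kgn^{2g-1}+1-g .
\]
\end{prop}

As $W$ is invariant under $\Pic^0(C)$, it gives a family of stable base points
of the same codimension in $\SU_C(kn^g)$. Other bounds for the base locus can be
found in \cite{A,Po}. The restriction for $g=n=2$ is not made in
\cite[Proposition 1.1]{S}, but it is necessary. In that case $E_n$ already has
slope $g-1$, so it lies in no stable bundle of the same slope and larger rank,
and $W$ is empty for $k\geq2$. Russo and Teixidor i Bigas
\cite[Theorem 0.3]{RT} obtain a formula of the same nature when the fixed bundle
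is generic, which $E_n$ is not.

Schneider counts generic extensions by $E_n$, separately for $k=1$ and $k\geq2$.
He uses the representations of the theta group to show that $E_n$ is stable and
is generated by $n$-torsion line bundles, and a lemma of Beauville on generic
coboundary maps to control the embeddings of $E_n$. We need none of these steps.
We parametrize $W$ by elementary transformations of one fixed bundle. The
dimension of $W$ can then be read off from one suitable member, which for every
$k$ is the direct image of a line bundle under an \'etale cover. One elementary
statement about line bundles, Lemma~\ref{poles}, shows that this member is stable
and determines all the maps to it from bundles of type $E_n$.

Several ideas are taken from \cite{S}: writing $E_n$ as a direct image (after
Mukai), adding points on the cover when $k=1$, reducing to line bundles by a
further cover, and enlarging a bundle up to Euler characteristic $0$ without
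creating sections. No result of \cite{S} is assumed. The parametrization is a
form of Weil's matrix divisors (see \cite{BGL}). The use of general translates in
Lemma~\ref{poles} is the classical device behind continuous global generation
\cite{PP}.

\section{Properties of the bundle $F_n$}

Let $X$ be an abelian variety of dimension $g$, let $\widehat X=\Pic^0(X)$, and
let $\mathcal P$ be the normalized Poincar\'e bundle on $X\times\widehat X$. For
an ample line bundle $N$ on $X$, put
\[
F_N=R^gp_{2*}(p_1^*N^{-1}\otimes\mathcal P),
\]
and let $\Phi_N:X\to\widehat X$ be the isogeny $x\mapsto T_x^*N\otimes N^{-1}$,
where $T_x$ is translation by $x$. We use three standard facts.
\begin{itemize}
\item[(a)] $F_N$ is a vector bundle, and $(-\Phi_N)^*F_N\cong N^{\oplus h^0(N)}$
\cite[Proposition 3.11]{Mu}.
\item[(b)] If $u:X\to B$ is an isogeny with dual $\hat u$, and $P$ is ample on
$B$, then $F_{u^*P}\cong\hat u_*F_P$ \cite[(3.4)]{Mu}.
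\item[(c)] If a subgroup $K\subset\ker\Phi_N$ is isotropic for the commutator
pairing of $N$, then $N$ is the pull-back of a line bundle on $X/K$
\cite[\S23]{M}.
\end{itemize}
We identify $\widehat\J$ with $\J$ by means of $\Theta$. By definition $F_n=F_N$
for $N=\OO_\J(n\Theta)$. By (a), it has rank $n^g$ and first Chern class
$n^{g-1}[\Theta]$. From now on we write
\[
E=E_n,\qquad e=\operatorname{rk}E=n^g,\qquad r=ke,
\qquad\text{so that }\deg E=gn^{g-1}.
\]
A line bundle on an abelian variety and its restriction to a curve are denoted
by the same letter when no confusion can arise.

\begin{prop}\label{cover}
There are an isogeny $\alpha:A\to\J$ of degree $r$ and an ample line bundle $M$
on $A$ such that the Galois \'etale cover $f:Y=\alpha^{-1}(C)\to C$ has the
following properties.
\begin{enumerate}
\item $Y$ is connected, and the restriction $\Pic^0(A)\to\Pic^0(Y)$ is injective.
\item $E$ is a direct summand of $f_*(M|_Y)$.
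\item $f^*E\cong\bigoplus_{i=1}^e(M\otimes\xi_i)|_Y$, with
$\xi_1,\dots,\xi_e\in\Pic^0(A)$ distinct.
\end{enumerate}
\end{prop}

\begin{proof}
Point 1 holds for any isogeny. Indeed $\pi_1(C)\to\pi_1(\J)$ is onto, so $Y$ is
connected and $\pi_1(Y)\to\pi_1(A)$ is onto; and $\Pic^0=\Hom(\pi_1,U(1))$ for
both $Y$ and $A$.

For $N=\OO_\J(n\Theta)$, the pairing on $\ker\Phi_N=H_1(C,\ZZ/n)$ is given by
the intersection form. Half of a symplectic basis spans an isotropic subgroup
$K\cong(\ZZ/n)^g$. By (c), $N$ comes from an ample line bundle $P$ on $\J/K$, and
$h^0(P)=h^0(N)/|K|=1$. Let $\tau:\J'\to\J$ be the isogeny dual to $\J\to\J/K$;
its kernel is again isomorphic to $(\ZZ/n)^g$. By (a), $L'=F_P$ is a line bundle
defining a principal polarization of $\J'$. By (b),
\[
F_n\cong\tau_*L',\qquad\text{hence}\qquad
\tau^*F_n\cong\bigoplus_{x\in\ker\tau}T_x^*L'=\bigoplus_{\eta\in H}L'\otimes\eta,
\]
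where $H=\Phi_{L'}(\ker\tau)\cong(\ZZ/n)^g$.

There is a cyclic subgroup $S\subset\Pic^0(\J')$ of order $k$ with $S\cap H=0$.
To get one, for each prime power $\ell^s$ exactly dividing $k$, take a point of
order $\ell$ outside $H$ (possible since $\ell^{2g}>\ell^g$) and divide it by
$\ell^{s-1}$; these points generate $S$. Let $\rho:A\to\J'$ be the isogeny dual
to the quotient by $S$. It has degree $k$, and the kernel of $\rho^*$ on
$\Pic^0(\J')$ is $S$.

Take $\alpha=\tau\rho$ and $M=\rho^*L'$. The trace makes $L'$ a direct summand of
$\rho_*M$. Applying $\tau_*$ and restricting to $C$ gives point 2. Point 3 holds
because $\rho^*$ is injective on $H$.
\end{proof}

\section{Proof of Proposition \ref{P}}

We begin with two lemmas on line bundles. The first is well known: it is the
rank one case of a criterion credited to Beauville in \cite[Proposition 3.1]{S}.

\begin{lemm}[Beauville]\label{stab}
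Let $f:Y\to C$ be a connected Galois \'etale cover with group $G$. If a line
bundle $\Lambda$ on $Y$ satisfies $\sigma^*\Lambda\not\cong\Lambda$ for all
$\sigma\neq1$ in $G$, then $f_*\Lambda$ is stable.
\end{lemm}

\begin{proof}
In the abelian category of semistable bundles of slope $\deg\Lambda$ on $Y$, the
bundle $f^*f_*\Lambda=\bigoplus_\sigma\sigma^*\Lambda$ is a sum of pairwise
non-isomorphic simple objects. If $0\neq F'\subset f_*\Lambda$ and
$\mu(F')\geq\mu(f_*\Lambda)$, then $f^*F'$ is a subobject, hence the sum of some
of the $\sigma^*\Lambda$. Being $G$-invariant, it is the sum of all of them, so
$F'=f_*\Lambda$.
\end{proof}

The point of the second lemma is that one divisor works for all $\xi$ at once.

\begin{lemm}\label{poles}
Let $Y$ be a smooth connected projective curve in an abelian variety $A$, and
let $M$ be an ample line bundle on $A$ with $d:=-\chi(Y,M)\geq0$. Let
$D=y_1+\dots+y_d$, where each $y_j\in Y$ is general once the preceding points are
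chosen. Then
\[
H^0(Y,\xi(D))=H^0(Y,\xi)\qquad\text{for every }\xi\in\Pic^0(A).
\]
\end{lemm}

\begin{proof}
A line bundle $\Lambda$ on $Y$ with $\chi(\Lambda)<0$ has $h^1(\Lambda)>0$. By
Riemann--Roch, $h^0(\Lambda(y))=h^0(\Lambda)$ for all $y$ outside the finite base
locus of $\omega_Y\otimes\Lambda^{-1}$. Fix $\beta_0\in\Pic^0(A)$ with
$h^0(Y,M\otimes\beta_0)$ minimal, and apply this $d$ times, starting from
$M\otimes\beta_0$. By semicontinuity, for all $\beta$ in a Zariski open
neighbourhood $U$ of $\beta_0$,
\[
h^0(Y,M\otimes\beta(D))\leq h^0(Y,M\otimes\beta_0(D))
=h^0(Y,M\otimes\beta_0)\leq h^0(Y,M\otimes\beta).
\]
Thus $H^0(Y,M\otimes\beta(D))=H^0(Y,M\otimes\beta)$ for $\beta\in U$.

Now let $\xi\in\Pic^0(A)$ and $s\in H^0(Y,\xi(D))$, seen as a rational section of
$\xi$. Since $M$ is ample on an abelian variety, it has a section
$\theta\neq0$, and $\Phi_M$ is onto. So for general $x\in A$, the bundle
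$\beta=\xi\otimes\Phi_M(x)$ lies in $U$, and $T_x^*\theta$ vanishes at no point
of $D$. The product $s\cdot T_x^*\theta$ belongs to $H^0(Y,M\otimes\beta(D))$,
so it has no pole. Therefore $s$ has no pole.
\end{proof}

\begin{prop}\label{example}
Under the hypotheses of Proposition \ref{P}, there is a bundle $F_0\in W$ such
that $\Hom(E\otimes L,F_0)$ has dimension at most $1$ for every $L\in\Pic^0(C)$,
and is zero for all but finitely many $L$.
\end{prop}

\begin{proof}
Take $\alpha$, $M$ and $f:Y\to C$ as in Proposition \ref{cover}. Then
$g(Y)-1=r(g-1)$ and $\deg M|_Y=\mu(f^*E)=rg/n$, so
\[
d=-\chi(Y,M)=r\Bigl(g-1-\frac gn\Bigr)\geq0,
\]
with equality only for $g=n=2$. Choose $D$ as in Lemma \ref{poles}, with its
points in distinct fibres of $f$, and put
\[
\Lambda=M|_Y(D),\qquad F_0=f_*\Lambda .
\]
The bundle $F_0$ has rank $r$ and Euler characteristic $0$, hence slope $g-1$.
It contains $f_*(M|_Y)$, hence $E$.

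\emph{Stability.} We check the hypothesis of Lemma \ref{stab}. Suppose that
$\sigma^*\Lambda\cong\Lambda$, where $\sigma$ is translation by $x\in\ker\alpha$.
Then $\OO_Y(\sigma^*D)\cong\xi(D)$ with $\xi=\Phi_M(x)^{-1}$, so $\xi(D)$ has a
section with zero divisor $\sigma^*D$. By Lemma \ref{poles} this section comes
from $\xi$, that is, $\sigma^*D\geq D$. If $d>0$, this forces $\sigma=1$, because
the points of $D$ lie in distinct fibres and the Galois group acts freely. If
$d=0$, then $g=n=2$ and $k=1$, so $F_0=f_*(M|_Y)=E$ by point 2 of
Proposition~\ref{cover}. The conjugates of $\Lambda$ are then the summands of
$f^*E$, which are pairwise non-isomorphic by points 1 and 3. In both cases $F_0$
is stable, so $F_0\in W$.

\emph{Maps.} Let $L\in\Pic^0(C)=\Pic^0(\J)$. Adjunction, point 3 of
Proposition~\ref{cover} and Lemma \ref{poles} give
\begin{align*}
\Hom(E\otimes L,F_0)=\Hom(f^*(E\otimes L),\Lambda)
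&=\bigoplus_{i=1}^eH^0\bigl(Y,(\xi_i\otimes\alpha^*L)^{-1}(D)\bigr)\\
&=\bigoplus_{i=1}^eH^0\bigl(Y,(\xi_i\otimes\alpha^*L)^{-1}\bigr).
\end{align*}
The line bundles in the last sum have degree $0$. By point 1, the dimension of
this sum is the number of indices $i$ with $\alpha^*L=\xi_i^{-1}$ in $\Pic^0(A)$.
This number is at most $1$ since the $\xi_i$ are distinct. It is zero for all but
finitely many $L$ since $\alpha^*$ is an isogeny.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Fix $p\in C$ and put
\[
m=g+1,\qquad R=\OO_C(-mp)^{\oplus(r-e)},\qquad V=E\oplus R .
\]
Let $F$ be stable of rank $r$ and slope $g-1$. Then $F(mp)$ is stable of slope
$2g$, so it is globally generated and has no $H^1$. Hence every injection of
sheaves $E\to F$ extends to an injection $V\to F$, and
\[
\dim\Hom(R,F)=h:=rm(r-e).
\]

Let $Q$ be the Quot scheme of torsion quotients of $V^*$ of length
\[
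c=r(g-1)-\deg V=r(g-1)-\deg E+m(r-e).
\]
It is irreducible of dimension $rc$. Indeed, consider the chains
$V^*=V_0\supset V_1\supset\dots\supset V_c$ with quotients of length $1$. Each
step is the choice of a point of $C$ and of a hyperplane in a fibre, so the
chains form an irreducible variety of dimension $rc$. This variety maps onto $Q$,
with finite fibres over the quotients supported at $c$ distinct points.

By dualizing the kernel, we view the points of $Q$ as the isomorphism classes of
pairs $(F,\psi)$, where $F$ is a bundle of rank $r$ and slope $g-1$ and
$\psi:V\to F$ is injective. Let $Q^s$ be the open subset where $F$ is stable. By
the first paragraph, the morphism
\[
q:\Pic^0(C)\times Q^s\longrightarrow\U_C(r,g-1),\qquad
(L,F,\psi)\longmapsto F\otimes L,
\]
has image $W$, which contains $F_0$. So $W$ is nonempty, constructible and
irreducible. By the theorem on the dimension of fibres, $\dim W$ is equal to
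$g+rc$ minus the least dimension of a nonempty fibre of $q$.

Let $F\in W$ and $L\in\Pic^0(C)$. Since $\operatorname{Aut}F=\CC^*$, the points
of $q^{-1}(F)$ with first coordinate $L$ are parametrized bijectively by the open
set of injective maps in the projective space of
\[
\Hom(V,F\otimes L^{-1})=\Hom(E\otimes L,F)\oplus\Hom(R,F\otimes L^{-1}).
\]
This open set is empty unless $E\otimes L$ embeds in $F$, and then it has
dimension
\[
\dim\Hom(E\otimes L,F)-1+h\ \geq\ h .
\]
So every nonempty fibre of $q$ has dimension at least $h$. By
Proposition~\ref{example}, the fibre over $F_0$ has dimension exactly $h$.
Therefore
\[
\dim W=g+rc-h=g+r^2(g-1)-r\deg E ,
\]
and the codimension of $W$ is $r\deg E+1-g=kgn^{2g-1}+1-g$.
\end{proof}

\begin{rema}
For $k\geq2$ the result is the same if one asks for a sub\emph{bundle} of type
$E_n$. The condition that $\psi(E)$ be a subbundle is open on $Q$, and it holds
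for $F=E\oplus R'$, where $R'$ is any bundle containing $R$ with colength $c$.
Since $Q$ is irreducible, the stable bundles with such a subbundle are dense in
$W$.
\end{rema}

\end{document}
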